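\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}

\title{Short proofs that Hamming balls\\ maximise the largest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bollob\'as, Lee and Letzter proved that, among the subgraphs of the hypercube
$Q_d$ of a given order, Hamming balls of radius $o(d)$ asymptotically maximise
the largest eigenvalue, and that balls of fixed radius are exact maximisers
once $d$ is large. We give short, elementary proofs of both theorems. The
first follows by splitting the edges into two classes according to their
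direction. The second follows from the fact that halving the number of
vertices costs a constant proportion of the eigenvalue.
\end{abstract}

\section{Introduction}

A recurring theme in spectral graph theory is to bound $\lam_1(G)$, the
largest eigenvalue of the adjacency matrix of a graph $G$, in terms of how big
$G$ is. For graphs with a prescribed number of edges, such bounds were found
by Brualdi and Hoffman~\cite{BH} in 1985 and by Stanley~\cite{stan} in 1987.
This note concerns the corresponding problem inside the hypercube, which goes
back to Friedman and Tillich~\cite{FT} and to Fink (see~\cite{BLL}).

\begin{question}\label{q:main}
How large can $\lam_1(G)$ be if $G$ is a subgraph of the $d$-dimensional
hypercube with $n$ vertices?
\end{question}

The isoperimetric inequalities in the cube suggest two candidates: Hamming
balls, which have the smallest vertex boundary (Harper~\cite{harper}), and
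subcubes, which have the smallest edge boundary (see Hart~\cite{hart}). For
small sets, the results below decide in favour of the balls.

To state them we need some notation. The vertices of the \emph{hypercube}
$Q_d$ are the subsets of $[d]=\{1,\dots,d\}$, and $S$ and $T$ are joined by an
edge of \emph{direction} $a$ if $S\triangle T=\{a\}$. The sets of size $j$
form \emph{level} $j$. We write $B_i$ for the family of sets of size at most
$i$; it induces the \emph{Hamming ball} $H_d^i$. For a family $\F$ of vertices
we abbreviate $\lam_1(Q_d[\F])$ to $\lam_1(\F)$. For real $n\ge1$, we let
$\Lambda(n)$ be the maximum of $\lam_1(G)$ over all subgraphs $G$ of $Q_d$
with at most $n$ vertices.

Bollob\'as, Lee and Letzter~\cite{BLL} obtained two main results on
Question~\ref{q:main}. The first is asymptotic, and allows the radius to grow.

\begin{restatable}{thm}{thmAsym}\label{thm:asym}
If $1\le i=i(d)=o(d)$ and $n=O(|B_i|)$, then
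$\Lambda(n)\le(1+o(1))\,\lam_1(H_d^i)$.
\end{restatable}

The second is exact.

\begin{restatable}{thm}{thmExact}\label{thm:exact}
If $i$ is fixed and $d$ is large enough in terms of $i$, then
$\Lambda(|B_i|)=\lam_1(H_d^i)$.
\end{restatable}

When $i\to\infty$, Theorem~\ref{thm:asym} also follows from an earlier
logarithmic Sobolev inequality of Samorodnitsky~\cite{samo}, which applies to
larger radii as well; Avni and Samorodnitsky~\cite{AS} later extended this
approach to still larger sets. For bounded $i$ it loses a constant factor. We
know of no proof of Theorem~\ref{thm:exact}, or of the whole of
Theorem~\ref{thm:asym}, other than those in~\cite{BLL}.

Our aim is to prove both theorems simply. Three ideas are taken
from~\cite{BLL}: compressing the eigenvector, covering the edges by pieces of
balls and a sparse remainder, and moving the weight of a vertex outside the
ball to a vacant place inside it. The rest of the argument is different.
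In~\cite{BLL} the pieces of balls are built by a recursion involving five
sequences of sets. We show that it is enough to delete the edges in the first
few directions (Lemma~\ref{lem:truncate}). For the exact result, \cite{BLL}
proves a stability statement by means of characteristic polynomials, and then
analyses systems of inequalities for the weights near the top level. We
replace these steps by one identity (in Lemma~\ref{lem:half}) and one
application of the Cauchy--Schwarz inequality (in Claim~\ref{claim:decay}).
Only the Rayleigh principle and the Perron--Frobenius theorem are used without
proof.

Sections~\ref{sec:compress} and~\ref{sec:ball} contain known facts about
compressions and balls, with proofs. Theorem~\ref{thm:asym} is proved in
Section~\ref{sec:asym} and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}.
Section~\ref{sec:conclusion} comments on the scope of the method.

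\section{Compressions}\label{sec:compress}

Throughout, $A$ is the adjacency matrix of $Q_d$ and vectors are indexed by
all the vertices of $Q_d$. We write $S+a$ and $S-a$ for $S\cup\{a\}$ and
$S\setminus\{a\}$. A \emph{down-set} is a non-empty family that is closed
under taking subsets. A down-set $\F$ is \emph{compressed} if $S-b+a\in\F$
whenever $S\in\F$, $b\in S$, $a\notin S$ and $a<b$. The following reduction is
from~\cite{BLL}; the proof is the usual two-point symmetrisation.

\begin{lem}\label{lem:compress}
For every $n\ge1$ there is a compressed family $\F$ with $|\F|\le n$ and
$\lam_1(\F)=\Lambda(n)$.
\end{lem}

\begin{proof}
The number $\Lambda(n)$ is the maximum of $\langle Av,v\rangle$ over the
compact set of non-negative unit vectors with at most $n$ non-zero entries.
Among the maximisers, choose $v$ to minimise $\sum_S w(S)v_S$, where $w(S)$ is
the sum of the elements of $S$.

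Let $\sigma$ be an automorphism of $Q_d$ that flips one coordinate or
transposes two coordinates. Call $S$ \emph{low} if $w(S)\le w(\sigma S)$, and
define $\bar v$ by putting $\bar v_S=\max(v_S,v_{\sigma S})$ and
$\bar v_{\sigma S}=\min(v_S,v_{\sigma S})$ for every low $S$. An edge of the
form $\{S,\sigma S\}$ contributes equally to $\langle Av,v\rangle$ and to
$\langle A\bar v,\bar v\rangle$. For any other edge, either it or its image
under $\sigma$ has two low ends $S$ and $T$, and then
\[
v_Sv_T+v_{\sigma S}v_{\sigma T}\le
\bar v_S\bar v_T+\bar v_{\sigma S}\bar v_{\sigma T}.
\]
So $\bar v$ is also a maximiser, and the choice of $v$ forces $\bar v=v$. As
this holds for every such $\sigma$, the support of $v$ is compressed, and we
take it to be $\F$.
\end{proof}

\section{The largest eigenvalue of a ball}\label{sec:ball}

We begin with a special case of a bound of Hayes~\cite{hayes} (see also
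Alon~\cite{alon}).

\begin{lem}\label{lem:degrees}
Let $G$ be a subgraph of $Q_d$ in which every vertex has at most $p$
neighbours in the level above it and at most $q$ in the level below it. Then
$\lam_1(G)\le2\sqrt{pq}$.
\end{lem}

\begin{proof}
We may assume that $p,q>0$. Given a vector $v$, sum the inequality
$2v_Sv_T\le\sqrt{q/p}\,v_S^2+\sqrt{p/q}\,v_T^2$ over the edges $ST$ of $G$,
where $S\subset T$. The right-hand sides add up to at most
$2\sqrt{pq}\,\|v\|^2$.
\end{proof}

Rough estimates for balls will be enough; sharper ones can be found
in~\cite{AS,BLL,FT}.

\begin{lem}\label{lem:ball}
If $1\le i\le d/2$, then $\sqrt{id/2}\le\lam_1(B_i)\le2\sqrt{id}$. If
$i\to\infty$ and $i=o(d)$, then $\lam_1(B_i)=(2+o(1))\sqrt{id}$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:degrees} gives the upper bound. Let $e_j$ be the indicator
vector of level $j$, scaled to have norm $1$, so that
$\langle Ae_{j-1},e_j\rangle=\sqrt{j(d-j+1)}$. For $1\le k\le i$, the Rayleigh
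quotient of $e_{i-k}+\dots+e_i$ shows that
\[
\lam_1(B_i)\ge\frac{2k}{k+1}\sqrt{(i-k+1)(d-i+1)}.
\]
Take $k=1$ for the first assertion and $k=\lceil\sqrt i\,\rceil$ for the
second.
\end{proof}

\section{Balls are asymptotically best for $i=o(d)$}\label{sec:asym}

This section is devoted to the first of the two theorems.

\thmAsym*

The point is that each member of a small compressed family has few elements
outside a short initial interval $[m]$. Once the edges with directions in
$[m]$ are removed, the graph therefore falls apart into pieces of balls.

\begin{lem}\label{lem:truncate}
Let $\F$ be a compressed family with $|\F|\le n$, let $r\ge0$ be an integer,
and put $m=\lceil(r+1)\,n^{1/(r+1)}\rceil$. Then
\[
\lam_1(\F)\le\lam_1(\F\cap B_r)+2\sqrt{m\log_2n}.
\]
\end{lem}

\begin{proof}
Every member of $\F$ has at most $r$ elements outside $[m]$. Otherwise, being
compressed, $\F$ would contain all the $(r+1)$-subsets of $[m]$ as well as
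$\emptyset$, giving
$|\F|>\binom m{r+1}\ge\big(\frac m{r+1}\big)^{r+1}\ge n$. Also, since $\F$ is
a down-set, its members have size at most $\log_2n$.

Split the edges of $Q_d[\F]$ into a graph $G_1$, consisting of those with
direction in $[m]$, and a graph $G_2$, consisting of the rest. By
Lemma~\ref{lem:degrees}, $\lam_1(G_1)\le2\sqrt{m\log_2n}$. The set $S\cap[m]$
is constant on each component of $G_2$, so the map $S\mapsto S\setminus[m]$
embeds that component in $Q_d[\F\cap B_r]$. Hence
$\lam_1(G_2)\le\lam_1(\F\cap B_r)$. Finally,
$\lam_1(\F)\le\lam_1(G_1)+\lam_1(G_2)$ by the Rayleigh principle.
\end{proof}

It remains to choose $r$.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Put $x=d/i$ and $\eps=(\ln x)^{-1/2}$. Then $x\to\infty$, $\eps\to0$ and
$x^\eps/\ln x\to\infty$. Since $|B_i|\le(ex)^i$, we have
$n\le x^{(1+\eps)i}$ for large $d$. Let $r=\lfloor(1+3\eps)i\rfloor$. Once
$\eps\le1/3$, we get
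$n^{1/(r+1)}\le x^{(1+\eps)/(1+3\eps)}\le x^{1-\eps}$, so the number $m$ in
Lemma~\ref{lem:truncate} satisfies
\[
m\log_2n=O\big(ix^{1-\eps}\cdot i\ln x\big)=o(i^2x)=o(id).
\]
By Lemmas~\ref{lem:compress} and~\ref{lem:truncate},
\[
\Lambda(n)\le\lam_1(B_r)+o\big(\sqrt{id}\,\big),
\]
and the error term is $o(\lam_1(B_i))$ by Lemma~\ref{lem:ball}. This settles
those $d$ for which $r=i$. Along the remaining values of $d$ we have
$i\ge1/(3\eps)\to\infty$ and $r=(1+o(1))i$, so
$\lam_1(B_r)=(1+o(1))\lam_1(B_i)$, again by Lemma~\ref{lem:ball}.
\end{proof}

\section{Balls are best for fixed $i$}\label{sec:exact}

We come to the exact result.

\thmExact*

Here is the plan. We first show that a family half the size of $B_i$ falls
short of $\lam_1(B_i)$ by a constant factor. In a down-set, at most half of
the members contain a given non-empty set. Together, these facts force the
eigenvector of an extremal down-set to decay by a factor of order $\sqrt d$
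from each level to the next. A vertex in level $i+1$ would then be more useful
inside the ball.

The case $i=0$ is trivial, so in this section $i\ge1$ is fixed, $d$ is large,
and implied constants depend only on $i$.

Any two members $S,T$ of a down-set $\F$ are joined within $\F$ by a path of
length $|S\triangle T|$, passing through $S\cap T$. In particular, $Q_d[\F]$
is connected, so it has a positive eigenvector $v$ for $\lam_1(\F)$, unique up
to scaling. We extend $v$ by zero outside $\F$ and call it a \emph{Perron
vector} of $\F$. For $S\in\F$, the number $\lam_1(\F)^kv_S$ is the sum, over
all walks of length $k$ in $\F$ starting at $S$, of the entry of $v$ at the
last vertex. Thus, for every positive $\lam\ge\lam_1(\F)$,
\begin{equation}\label{eq:walk}
\sum_{T\,:\,|S\triangle T|=k}v_T\;\le\;\lam^kv_S
\qquad(S\in\F,\ k\ge0).
\end{equation}

\begin{lem}\label{lem:half}
There is $c=c(i)>0$ such that $\Lambda(|B_i|/2)\le\lam_1(B_i)-c\sqrt d$ for
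all large $d$.
\end{lem}

\begin{proof}
Write $\lam=\lam_1(B_i)$, so that $\lam=\Theta(\sqrt d)$ by
Lemma~\ref{lem:ball}. Let $\F$ be given by Lemma~\ref{lem:compress} with
$n=|B_i|/2$, and put $\G=B_{i-1}\cup(\F\cap B_i)$. Applying
Lemma~\ref{lem:truncate} with $r=i$, for which $m=O(d^{i/(i+1)})$, we find
that $\Lambda(n)\le\lam_1(\G)+o(\sqrt d)$. So it suffices to show that
$\lam-\lam_1(\G)=\Omega(\sqrt d)$. Note that $\M=B_i\setminus\G$ lies in level
$i$, and that $|\M|\ge\binom di-n=\Omega(d^i)$.

Let $u$ and $z$ be Perron vectors of the down-sets $\G$ and $B_i$. By
symmetry, $z$ is constant on each level. Scale the vectors so that
$u_\emptyset=1$ and $z=1$ on level $i$. Then
\begin{equation}\label{eq:identity}
\lam\langle u,z\rangle=\langle u,Az\rangle=\langle Au,z\rangle
=\lam_1(\G)\langle u,z\rangle+\sum_{S\in\M}(Au)_S.
\end{equation}
By~\eqref{eq:walk}, in each level $j\le i$ the entries of $u$ have sum at most
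$\lam^j$, and every entry of $z$ is at most $\lam^{i-j}$. Hence
$\langle u,z\rangle\le(i+1)\lam^i$. By~\eqref{eq:walk} again, every entry of
$u$ in level $i-1$ is at least $\lam^{1-i}$, so $(Au)_S\ge\lam^{1-i}$ for
$S\in\M$. Now~\eqref{eq:identity} gives
\[
\lam-\lam_1(\G)\ge\frac{|\M|\,\lam^{1-i}}{(i+1)\lam^i}=\Omega(\sqrt d).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
This time let $n=|B_i|$ and $\lam=\Lambda(n)$. Then $\lam\ge\lam_1(B_i)$, and
$\lam=\Theta(\sqrt d)$ by Theorem~\ref{thm:asym} and Lemma~\ref{lem:ball}. By
Lemma~\ref{lem:compress} there is a down-set $\F$ with $|\F|\le n$ and
$\lam_1(\F)=\lam$. It is enough to prove that $\F\subseteq B_i$. Let $v$ be
the Perron vector of $\F$ of norm $1$.

\begin{claim}\label{claim:decay}
If $0\le j\le i+1$ and $|T|\ge j$, then $v_T=O(\lam^{-j})$.
\end{claim}

\begin{proof}
For $S\subseteq[d]$, let $v^S$ be the vector that agrees with $v$ on the sets
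containing $S$ and is zero elsewhere. Suppose that $S\ne\emptyset$. Deleting a
fixed element of $S$ maps the members of $\F$ that contain $S$ injectively to
members that do not, so $v^S$ has at most $n/2$ non-zero entries. By
Lemma~\ref{lem:half} and the Cauchy--Schwarz inequality,
\begin{align*}
\lam\|v^S\|^2=\langle Av,v^S\rangle
&=\langle Av^S,v^S\rangle+\sum_{a\in S}\sum_{T\supseteq S}v_Tv_{T-a}\\
&\le(\lam-c\sqrt d)\,\|v^S\|^2+\|v^S\|\sum_{a\in S}\|v^{S-a}\|.
\end{align*}
Thus $c\sqrt d\,\|v^S\|\le\sum_{a\in S}\|v^{S-a}\|$. As $\|v^\emptyset\|=1$,
induction gives $\|v^S\|\le|S|!\,(c\sqrt d)^{-|S|}$. The claim follows, since
$v_T\le\|v^S\|$ for any $j$-subset $S$ of $T$.
\end{proof}

\begin{claim}\label{claim:centre}
We have $v_\emptyset=\Omega(1)$.
\end{claim}

\begin{proof}
By~\eqref{eq:walk}, the entries of $v$ in level $j$ have sum at most
$\lam^jv_\emptyset$. So Claim~\ref{claim:decay} yields
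\[
1=\sum_Tv_T^2\le\sum_{j=0}^iO(\lam^{-j})\cdot\lam^jv_\emptyset
+n\cdot O(\lam^{-2i-2})=O(v_\emptyset)+O(1/d).\qedhere
\]
\end{proof}

Suppose now that $\F\not\subseteq B_i$. Then $\F$ contains a set $X$ of size
$i+1$. As $|\F|\le|B_i|$, the family $B_i\setminus\F$ is non-empty; let $Y$ be
a minimal member of it. Then $Y\ne\emptyset$, and $Y-a\in\F$ for every
$a\in Y$. Moreover $Y\not\subseteq X$, because $\F$ is a down-set, so $X$ and
$Y$ are not adjacent. Exchanging the entries of $v$ at $X$ and $Y$ therefore
adds exactly $2v_X\big((Av)_Y-(Av)_X\big)$ to $\langle Av,v\rangle$. The
exchange preserves the norm and the number of non-zero entries, so this
quantity is not positive. Since $v_X>0$, it follows that for any $a\in Y$,
\[
\lam v_X=(Av)_X\ge(Av)_Y\ge v_{Y-a}\ge\lam^{1-i}v_\emptyset,
\]
where the last step uses~\eqref{eq:walk} and $|Y-a|\le i-1$. By
Claim~\ref{claim:centre} we obtain $v_X=\Omega(\lam^{-i})$, whereas
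$v_X=O(\lam^{-i-1})$ by Claim~\ref{claim:decay}. For large $d$ this is a
contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In the proof of Theorem~\ref{thm:asym}, the hypothesis on $n$ served only to
ensure that $n\le x^{(1+\eps)i}$. The same conclusion therefore holds whenever
$n\le C^i|B_i|$ for a constant $C$.

The proof of Theorem~\ref{thm:exact} is less flexible. Its final comparison
has a single factor of $\lam$ to spare, and this has to absorb constants that
grow rapidly with $i$. In particular, the argument does not answer the
following question from~\cite{BLL}.

\begin{question}
Does the equality $\Lambda(|B_i|)=\lam_1(H_d^i)$ persist for all radii $i$
that are sufficiently far below $d/2$?
\end{question}

\end{document}
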